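# Linear point billiards by summation by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Féjoz, Knauf and Montgomery says that the trajectories of a linear point billiard with a given itinerary are parametrized by their incoming and outgoing lines, and that these pairs of lines form a Lagrangian relation. We give a one-page proof based on a telescoping sum and a dimension count. Read literally, the original statement fails at certain degenerate trajectories. We give a counterexample and prove the statement at every trajectory where it is true.

## 1. The theorem and earlier work

Let $E$ be a Euclidean space of dimension $n$, let $\mathcal L$ be a finite set of proper linear subspaces, and let $C$ be their union. Fix an *itinerary* $L_1,\dots,L_k\in\mathcal L$, with $k\ge1$.

A *trajectory* is a unit-speed polygonal curve $\gamma:\mathbb R\to E$ such that:

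- it meets $C$ at exactly $k$ times $t_1<\dots<t_k$ and is straight at all other times;
- $\gamma(t_i)\in L_i$, and the velocity jump at $t_i$, possibly zero, is orthogonal to $L_i$.

The vertex $\gamma(t_i)$ may also lie on other members of $\mathcal L$. Let $\mathcal B$ be the space of trajectories with the compact-open topology, and $\mathcal B/\mathbb R$ its quotient by time translation.

The space of oriented lines is $P=\{(u,Q):|u|=1,\ Q\perp u\}\cong T^*S^{n-1}$, with symplectic form $\omega=d\langle Q,du\rangle$. The line through $p$ with direction $u$ is
$$[p,u]=(u,\ p-\langle p,u\rangle u).$$
A variation $(x,w)$ of $(p,u)$, with $w\perp u$, represents a tangent vector to $P$. This vector is zero exactly when $w=0$ and $x\in\mathbb Ru$. Since $\langle Q,du\rangle=\langle p,du\rangle$, we have
$$\omega\big((x,w),(x',w')\big)=\langle x,w'\rangle-\langle x',w\rangle .\tag{1}$$
Give $P\times P$ the form $-\omega\oplus\omega$.

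Let $\mathrm{SCAT}:\mathcal B/\mathbb R\to P\times P$ send a trajectory to its incoming and outgoing lines, and let $\mathcal R$ be its image. Theorem 1 of [FKM], stated there for subspaces of equal codimension, is the following. (References to [FKM] are to the arXiv version.)

> **(FKM)** $\mathcal R$ is a Lagrangian submanifold of $P\times P$, so it has dimension $2n-2$, and $\mathrm{SCAT}:\mathcal B/\mathbb R\to\mathcal R$ is a diffeomorphism. In particular, a trajectory is determined up to time translation by its incoming and outgoing lines.

**Earlier work.** The proof in [FKM] has four parts.

1. Path length is used as a generating family for a relation on $T^*E$.
2. Its block-tridiagonal Hessian is shown to be invertible, using adapted norms and a Perron–Frobenius type argument.
3. Uniqueness comes from gluing copies of $E$ into a Hadamard space by Reshetnyak's theorem, following Burago, Ferleger and Kononenko [BFK].
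4. Symplectic reduction carries the relation to the space of lines.

I know of no shorter published proof of this statement. There are several related results. Vasy [V, Appendix B] had earlier shown that the broken bicharacteristic relation of many-body scattering, for discrete thresholds, is a finite union of Lagrangians. He composes elementary relations and checks transversality. Knauf and Quaschner [KQ, §4] obtain Lagrangian relations when the kinetic energy may change at collisions. In ray tracing, the convexity of path length is used to find diffracted rays [CA]. Convexity could shorten parts 2 and 3 above, but one would still need a nondegeneracy argument, the generating family and the reduction.

**What is new.** The proof in §3 replaces all four parts by one identity. It has no length functional, Hessian, metric geometry or reduction of relations. Transversality follows from a dimension count, and the only analytic tool is the implicit function theorem. The codimensions are arbitrary, and the uniqueness statement is stronger than the one in [FKM]. We also locate and correct the failure of (FKM) at degenerate trajectories.

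## 2. Results

Consider the vector spaces
$$X=L_1\times\dots\times L_k,\qquad V=\{(w_0,\dots,w_k)\in E^{k+1}:\ w_i-w_{i-1}\perp L_i\ \text{ for } 1\le i\le k\}.$$
An element of $V$ is given freely by $w_0$ and its $k$ jumps, so $\dim X+\dim V=(k+1)n$.

A *chain* is a point $c=(q,v,r)\in X\times V\times\mathbb R^{k-1}$ that satisfies the equations
$$q_{i+1}-q_i=r_iv_i\quad(0<i<k),\qquad |v_i|^2=1\quad(0\le i\le k)\tag{2}$$
and the open conditions
$$r_i>0\quad(0<i<k),\qquad v_i\notin L_{i+1}\quad(0\le i<k).\tag{3}$$
Let $\mathcal M$ be the set of chains, and define
$$\sigma:\mathcal M\to P\times P,\qquad \sigma(c)=\big([q_1,v_0],\,[q_k,v_k]\big).$$

The vertices $q_i$, velocities $v_i$ and flight times $r_i$ of a trajectory form a chain. Indeed, $v_i\in L_{i+1}$ would put a whole edge inside $C$. Conversely, a chain describes a trajectory exactly when its open edges, including the two end rays, miss $C$. Thus
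$$\mathcal B/\mathbb R\subset\mathcal M,\qquad \mathrm{SCAT}=\sigma|_{\mathcal B/\mathbb R}.$$
The only difference is that the edges of a chain may cross $C$ undeflected. For chains, (FKM) holds without exception.

**Theorem A.** *The set $\mathcal M$ is a smooth submanifold of dimension $2n-2$, possibly empty. The map $\sigma$ is a diffeomorphism of $\mathcal M$ onto an embedded Lagrangian submanifold $\Lambda\subset P\times P$. Moreover, the two directions $v_0,v_k$ determine all the $v_i$, and the incoming line and the outgoing direction determine the chain.*

Call a trajectory *stable* if it is an interior point of $\mathcal B/\mathbb R$ in $\mathcal M$. This means that nearby chains have no additional collisions. The proof in [FKM] takes stability for granted: Definition 4 and §3.2 assert that the "generic set" is open. This can fail.

**Example.** Let $E=\mathbb R^d\times\mathbb R^d$ and $\mathcal L=\{L_1,L'\}$, where $L_1=\mathbb R^d\times0$ and $L'=0\times\mathbb R^d$. Take $k=1$. The chains are
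$$q_1=(a,0),\qquad v_j=\big(h,\sqrt{1-|h|^2}\,e_j\big),\qquad |h|<1,\quad |e_0|=|e_1|=1 .$$
Such a chain is a trajectory exactly when $a+th\ne0$ for all $t\ne0$.

For $d=1$ this says that exactly one of $a,h$ vanishes. So $\mathcal R$ is a nonempty curve, whereas (FKM) predicts a surface.

For every $d$ there are unstable trajectories. Those with parameters $(a,0)$ and $(0,h)$, where $a,h\neq0$, are limits of the chains $(a,\varepsilon a)$ and $(\varepsilon h,h)$, which are not trajectories.

The next theorem is the corrected form of (FKM), with the original definition of $\mathcal B$.

**Theorem B.**

**(a)** *The topology of $\mathcal B/\mathbb R$ is the one induced from $\mathcal M$. Hence $\mathrm{SCAT}$ is a homeomorphism onto $\mathcal R$, and it is the restriction of the diffeomorphism $\sigma:\mathcal M\to\Lambda$. Every trajectory is determined up to time translation by its incoming line and outgoing direction.*

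**(b)** *The stable trajectories form, modulo time translation, a manifold of dimension $2n-2$. The map $\mathrm{SCAT}$ sends it diffeomorphically onto a Lagrangian submanifold that is open in $\mathcal R$. Near the image of an unstable trajectory, $\mathcal R$ is not a submanifold of dimension $2n-2$.*

**(c)** *The unstable trajectories lie in a closed nowhere dense subset of $\mathcal M$. Each has a vertex on two members of $\mathcal L$, or an end ray parallel to a member of $\mathcal L$.*

Thus the uniqueness assertion of (FKM) holds for all trajectories. Its remaining assertions hold at a trajectory if and only if that trajectory is stable.

## 3. Proof of Theorem A

For $x\in X$ and $w\in V$ we have $\langle x_i,w_{i-1}\rangle=\langle x_i,w_i\rangle$. Therefore the following sum telescopes:
$$\boxed{\ \sum_{0<i<k}\langle x_{i+1}-x_i,\,w_i\rangle=\langle x_k,w_k\rangle-\langle x_1,w_0\rangle .\ }\tag{$*$}$$
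We use this identity twice.

### Step 1. $\mathcal M$ is a manifold and $\sigma$ is a Lagrangian immersion

Fix a chain $c=(q,v,r)$. Let $T$ be the space of solutions $\xi=(x,w,s)\in X\times V\times\mathbb R^{k-1}$ of the linearization of (2):
$$x_{i+1}-x_i=s_iv_i+r_iw_i\quad(0<i<k),\qquad w_i\perp v_i\quad(0\le i\le k).$$
There are $(k+1)n+(k-1)$ unknowns and $(k-1)n+(k+1)$ scalar equations. So $\dim T\ge 2n-2$, with equality exactly when the equations (2) have independent differentials at $c$.

Let $D:T\to T_{\sigma(c)}(P\times P)$ be the linearization of $\sigma$. It sends $\xi$ to the pair of tangent vectors represented by $(x_1,w_0)$ and $(x_k,w_k)$. For $\xi,\xi'\in T$, apply $(*)$ to $x$ and $w'$. Since $w_i'\perp v_i$, we get
$$\sum_{0<i<k} r_i\langle w_i,w_i'\rangle=\langle x_k,w_k'\rangle-\langle x_1,w_0'\rangle .\tag{4}$$

*The image of $D$ is isotropic.* By (1), $(-\omega\oplus\omega)(D\xi,D\xi')$ is the right side of (4) minus the same expression with $\xi$ and $\xi'$ exchanged. It vanishes because the left side of (4) is symmetric.

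*The map $D$ is injective.* Suppose $D\xi=0$, so that $w_0=w_k=0$ and $x_1\in\mathbb Rv_0$. Since all $r_i>0$, equation (4) with $\xi'=\xi$ gives $w=0$. By (3), $x_1\in L_1\cap\mathbb Rv_0=\{0\}$. If $x_i=0$ and $i<k$, then likewise $x_{i+1}=s_iv_i\in L_{i+1}\cap\mathbb Rv_i=\{0\}$. By induction, $x=0$ and $s=0$.

An isotropic subspace of a symplectic space of dimension $4n-4$ has dimension at most $2n-2$. Hence $\dim T=2n-2$, and the equations (2) have independent differentials at $c$. By the implicit function theorem, $\mathcal M$ is a submanifold near $c$ with tangent space $T$. Its differential $d\sigma_c=D$ is injective with Lagrangian image.

### Step 2. $\sigma$ is injective with continuous inverse

Let $c$ and $c'$ be chains. Apply $(*)$ to $x=q$ and $w=v-v'$. Unit vectors satisfy $\langle v_i,v_i-v_i'\rangle=\frac12|v_i-v_i'|^2$, so
$$\frac12\sum_{0<i<k} r_i\,|v_i-v_i'|^2=\langle q_k,\,v_k-v_k'\rangle-\langle q_1,\,v_0-v_0'\rangle .\tag{5}$$
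Thus $v_0$ and $v_k$ determine $v$.

The incoming line then determines the vertices one after another. By (3), $q_1$ is its only point in $L_1$, and $q_{i+1}$ is the only point of $[q_i,v_i]$ in $L_{i+1}$. Finally $r_i=|q_{i+1}-q_i|$. This proves the last sentence of the theorem, and in particular $\sigma$ is injective.

This reconstruction is continuous. Fix $c$ and let $\sigma(c')\to\sigma(c)$. Then $v'\to v$ by (5). If a line $[p,u]$ meets a subspace $L$ and $u\notin L$, the intersection point is
$$p-\frac{\langle p,u^\perp\rangle}{|u^\perp|^2}\,u,$$
where $u^\perp\neq0$ is the component of $u$ orthogonal to $L$. This is continuous in $(p,u)$. So $q_i'\to q_i$ for $i=1,\dots,k$ in turn, and $c'\to c$.

An immersion that is a homeomorphism onto its image is an embedding. ∎

**Remarks.**

1. The ingredients are classical. Identity $(*)$ is a discrete Green formula. The dimension count is the linear algebra behind the duality between transversality and injectivity for compositions of Lagrangian relations; see [GS]. Here a single formula, (4), supplies both inputs to that count: its symmetry gives isotropy and its positivity gives injectivity.

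2. The proof is unchanged if the speeds are arbitrary prescribed numbers $|v_i|=\rho_i>0$, as in the setting of [KQ]. The form on $P\times P$ is then $-\rho_0\omega\oplus\rho_k\omega$.

## 4. Proof of Theorem B

Only point-set topology remains. Parts (a) and (c) address continuity and openness assertions that [FKM] makes without proof.

**(a)** A trajectory depends continuously on its chain and on $t_1$. For the converse, let $\gamma^m\to\gamma$ in $\mathcal B$. It suffices to show that $t_i^m\to t_i$ for each $i$. The vertices then converge, and so do the velocities, which are difference quotients.

Take any subsequence along which $t_i^m\to\tau_i\in[-\infty,\infty]$ for all $i$. Put $t_{k+1}=t_{k+1}^m=\infty$. Suppose $\tau_i<t_i$ for some $i$, and take the largest such $i$. Fix $t\in(t_i,t_{i+1})$. For large $m$ we have $t_i^m<t_i<t<t^m_{i+1}$. Along this edge of $\gamma^m$, the distance to $L_i$ grows linearly from zero. Therefore
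$$\operatorname{dist}(\gamma^m(t),L_i)=\frac{t-t_i^m}{t_i-t_i^m}\,\operatorname{dist}(\gamma^m(t_i),L_i)\longrightarrow0,$$
because the fraction is bounded and $\gamma(t_i)\in L_i$. So $\gamma(t)\in C$, a contradiction.

Hence $\tau_i\ge t_i$ for all $i$, and reversing time gives $\tau_i\le t_i$. Thus $\gamma\mapsto(c,t_1)$ is a homeomorphism onto its image in $\mathcal M\times\mathbb R$. Time translation acts only on $t_1$, so $\mathcal B/\mathbb R$ has the induced topology. The rest of (a) follows from Theorem A.

**(b)** The stable trajectories form an open subset of $\mathcal M$, which $\sigma$ maps diffeomorphically onto an open subset of $\Lambda$. Conversely, suppose $\mathcal R\subset\Lambda$ is a submanifold of dimension $2n-2=\dim\Lambda$ near $\sigma(c)$. Then it contains a neighbourhood of $\sigma(c)$ in $\Lambda$, so $c$ is stable.

**(c)** For a chain, put
$$(p_0,p_1,\dots,p_k,p_{k+1})=(-v_0,q_1,\dots,q_k,v_k).$$
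Each $L\in\mathcal L$ is invariant under scaling. So the $i$-th open edge, for $0\le i\le k$, meets $L$ exactly when the segment $I_i=\{(1-t)p_i+tp_{i+1}:0<t<1\}$ does.

Let $Z$ be the union, over all $i$ and $L$, of the boundaries in $\mathcal M$ of the closed sets $\{p_i\in L\}$. This is a finite union of closed nowhere dense sets, so it is closed and nowhere dense.

Take a trajectory $c\notin Z$. Near $c$, each relation $p_i\in L$ either always holds or always fails. Fix $i$ and $L$. Since $I_i$ misses $L$ at $c$, at most one of $p_i,p_{i+1}$ lies in $L$.

- If exactly one does, the same is true for nearby chains, and then $I_i$ misses $L$.
- If neither does, the closed segment has positive distance from $L$, and this persists for nearby chains.

So $c$ is stable. Finally, at a point of $Z$ some relation $p_i\in L$ holds that does not hold on all of $\mathcal M$. This means that $v_0\in C$, or $v_k\in C$, or $q_i\in L$ for some $L\ne L_i$. ∎

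## 5. The unreduced relation

The same identity gives Theorem 2 of [FKM]. We did not need it above, but it shows that our smooth structure agrees with the endpoint parametrization used there.

On $\widetilde{\mathcal M}=\mathcal M\times(0,\infty)^2$, with extra coordinates $r_0,r_k$, mark the points $q_0=q_1-r_0v_0$ and $q_{k+1}=q_k+r_kv_k$ on the end rays.

**Corollary.** *The map $(q_0,q_{k+1})$ is a diffeomorphism of $\widetilde{\mathcal M}$ onto an open subset of $E\times E$. The pairs $\big((q_0,v_0),(q_{k+1},v_k)\big)$ form a Lagrangian relation on $T^*E$, which is a graph over that subset. The same holds after restricting to stable trajectories.*

*Proof.* Adding the two end terms to $(*)$ gives, for arbitrary $x_0,x_{k+1}\in E$,
$$\sum_{i=0}^k\langle x_{i+1}-x_i,w_i\rangle=\langle x_{k+1},w_k\rangle-\langle x_0,w_0\rangle.\tag{6}$$
For two tangent vectors to $\widetilde{\mathcal M}$ we obtain, as in (4),
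$$\sum_{i=0}^k r_i\langle w_i,w_i'\rangle=\langle x_{k+1},w_k'\rangle-\langle x_0,w_0'\rangle .$$
Symmetry gives isotropy. If $x_0=x_{k+1}=0$, positivity gives $w=0$, and then $x=0$ and $s=0$ by the induction of Step 1. Since $\dim\widetilde{\mathcal M}=2n$, the map $(q_0,q_{k+1})$ is a local diffeomorphism.

If two marked chains have the same endpoints, (6) with $x=q-q'$ and $w=v-v'$ gives
$$\sum_{i=0}^k(r_i+r_i')\,|v_i-v_i'|^2=0.$$
So they have the same velocities and the same incoming line. By Theorem A the chains coincide, and then so do $r_0$ and $r_k$. Hence the map is injective. The last assertion follows by restriction to an open subset. ∎
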